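\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[Quasi-nilpotency of Volterra operators: a short proof]
{A short proof of the quasi-nilpotency of generalized Volterra operators
on sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B37; 47A10; 46A45}
\keywords{Generalized Volterra operator, multipliers, quasi-nilpotency}

\begin{document}

\begin{abstract}
Chalmoukis and Stylogiannis proved that every multiplier of a weighted
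$\ell^p$ space of power series is the symbol of a bounded generalized
Volterra operator, and that norm limits of these operators are
quasi-nilpotent. We give a self-contained proof of their theorem in less
than a page.

Boundedness follows from a telescoping formula for the norm of a function
in terms of the Taylor polynomials of its derivative, and quasi-nilpotency
follows from the product rule. No Fourier analysis or Schur multipliers are
needed. The proof includes $p=1$ and gives the bound
$\norm{T_h}\le 2\norm{M_h}$ for every exponent and weight.
\end{abstract}

\maketitle

\section{Introduction}

Write $H(\bD)$ for the holomorphic functions on the unit disc and
$\hat f(n)$ for the Taylor coefficients of $f\in H(\bD)$. Given
$1\le p<\infty$ and positive numbers $\omega_n$ with
$\omega_n/\omega_{n+1}\to1$, put
\[
 \norm{f}:=\Big(\sum_{n=0}^\infty|\hat f(n)|^p\omega_n\Big)^{1/p}
 \in[0,\infty].
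\]
The functions with $\norm f<\infty$ form the \emph{weighted sequence space}
$\ell^p_A(\omega)$. Since $\omega_n^{1/n}\to1$, it is a Banach space on
which evaluation at each point of $\bD$ is continuous. For $p=2$ this family
includes the Hardy, Bergman and Dirichlet spaces.

Let $X$ be a Banach space of analytic functions. A function $h\in H(\bD)$
with $hX\subseteq X$ is called a \emph{multiplier}, and we write
$h\in\Mult(X)$. The operator $M_hf=hf$ is then bounded on $X$ by the closed
graph theorem. We shall compare it with the \emph{generalized Volterra
operator}
\[
 T_gf(z):=\int_0^z f(t)g'(t)\,dt,
\]
which goes back to Pommerenke \cite{Pom}. The symbols $g\in H(\bD)$ for which
$T_g$ is bounded on $X$ form the space $T(X)$, normed by
$|g(0)|+\norm{T_g}$. For the Hardy spaces $T(X)=BMOA$ \cite{AS}, but for a
general sequence space no description of either $T(X)$ or $\Mult(X)$ is
available.

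Limani and Malman \cite{LM} considered spaces which contain the constants
and on which both $M_h$ and $T_h$ are bounded for all $h\in H^\infty$. They
showed that on such a space $T_g$ is \emph{quasi-nilpotent}, that is,
$\sigma(T_g)=\{0\}$, if it is a norm limit of operators $T_h$ with
$h\in H^\infty$. Chalmoukis and Stylogiannis \cite{CS} obtained a version for
sequence spaces in which the boundedness of $T_h$ is part of the conclusion.
Our purpose is to give a simple proof of their result, which we state with
two small additions.

\begin{thm}\label{thm:main}
Let $X=\ell^p_A(\omega)$, $1\le p<\infty$.
\begin{enumerate}
\item[(i)] $\Mult(X)\subseteq T(X)$, and $\norm{T_h}\le2\norm{M_h}$ for
every $h\in\Mult(X)$.
\item[(ii)] If $g\in T(X)$ and $h\in\Mult(X)$, then
$\sigma(T_g)=\sigma(T_{g-h})$.
\item[(iii)] If $g$ belongs to the closure of $\Mult(X)$ in $T(X)$, then
$\sigma(T_g)=\{0\}$.
\end{enumerate}
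\end{thm}

The main theorem of \cite{CS} consists of the inclusion in (i) and of (iii),
for $1<p<\infty$. Statement (ii) is implicit in the arguments of
\cite{LM,CS}. It also carries information when the spectrum is not trivial.

\begin{exa}
Let $\omega_n=1$ and $p>1$. Hardy's inequality shows that
$g(z)=\log\frac1{1-z}$ belongs to $T(X)$. By Young's inequality, any $h$ with
absolutely summable Taylor coefficients is a multiplier. Hence $T_{g+h}$ is
bounded and has the same spectrum as $T_g$.
\end{exa}

\section{The companion operator}

We first explain the idea of the proof and where its ingredients come from.
The \emph{companion operator} with symbol $h\in H(\bD)$ is
\[
 S_hf(z):=h(0)f(0)+\int_0^z h(t)f'(t)\,dt .
\]
Up to the constant term this is a familiar operator, see for instance
\cite{ACFPP}. Comparing derivatives and values at the origin, we see that on
$H(\bD)$
\begin{equation}\label{eq:algebra}
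 T_h=M_h-S_h,\qquad S_uS_v=S_{uv},\qquad S_1=I.
\end{equation}
Since $S_h$ simply multiplies $f'$ by $h$, it is easy to estimate when the
norm of $f$ is expressed through $f'$. In the Hardy space this is what the
Littlewood--Paley formula does. We shall use a substitute, formula
\eqref{eq:LP} below, which holds for every $p$ and $\omega$ and involves only
the norms of the Taylor polynomials of $zf'$. Multiplication by $h$ increases
each of these norms by a factor of at most $\norm{M_h}$.

Truncating and then summing by parts is a classical device. It is how
Goluzin's theorem on subordinate functions is derived from Rogosinski's
\cite[Theorems 6.2 and 6.3]{Duren}. It also occurs in \cite[Section 3]{CS},
where it is applied to the sequences $x_k(e^{ikt}-1)$ inside an integral
against a summability kernel. There it is one step towards a Schur multiplier
theorem, which also requires Poisson summation, pointwise kernel bounds and
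separate estimates for small and large $t$. Applying the device directly to
$zf'$ makes all of this unnecessary, together with the passage to the
Ces\`aro operator and to an unweighted space.

The resulting estimate is an $\ell^p$ instance of a theorem of Kacnelson
\cite{Kac}: if $A$ is a bounded lower triangular matrix on $\ell^2$ and
$\Gamma$ is a diagonal matrix with positive nondecreasing entries, then
$\norm{\Gamma^{-1}A\Gamma}\le\norm A$. Aleman, Hartz, McCarthy and Richter
\cite[Section 3]{AHMR} prove this by finite dimensional approximation and the
maximum principle, and deduce inclusions between multiplier algebras. We need
neither that theorem nor its proof.

For the spectrum we use the integrating factor $e^{h/\lambda}$, an idea of
Limani and Malman \cite{LM}, who credit it to Aleman. In \cite{LM,CS} one
works with a formula for the resolvent, treating separately the constants and
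the functions that vanish at $0$. Our identity \eqref{eq:factor} is the
inverse form of theirs. Written with the companion operator, it is checked by
a single differentiation.

\subsection*{Notation}
Throughout, $X=\ell^p_A(\omega)$, and operator norms and spectra refer to $X$
unless stated otherwise. We set $P_Nf:=\sum_{n=0}^N\hat f(n)z^n$, so that
$\norm{P_Nf}\le\norm f$.

\section{Proof of the main theorem}

The only estimate we need is the following.

\begin{lem}\label{lem:S}
If $h\in\Mult(X)$, then $S_h$ is bounded on $X$ and
$\norm{S_h}\le\norm{M_h}$.
\end{lem}

\begin{proof}
Let $c_N:=N^{-p}-(N+1)^{-p}>0$, so that $\sum_{N\ge n}c_N=n^{-p}$. Since
$\norm{P_N(zf')}^p=\sum_{n=1}^Nn^p|\hat f(n)|^p\omega_n$, interchanging two
sums of nonnegative terms gives
\begin{equation}\label{eq:LP}
 \norm f^p=\norm{P_0f}^p+\sum_{N=1}^\infty c_N\norm{P_N(zf')}^p,
 \qquad f\in H(\bD).
\end{equation}
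For any $F\in H(\bD)$ and $N\ge0$, the functions $hF$ and $hP_NF$ have the
same Taylor coefficients up to order $N$. Therefore
\begin{equation}\label{eq:trunc}
 \norm{P_N(hF)}=\norm{P_N(hP_NF)}\le\norm{M_h}\,\norm{P_NF}.
\end{equation}
Now $P_0(S_hf)=P_0(hf)$ and $z(S_hf)'=h\cdot zf'$. Applying \eqref{eq:LP} to
$S_hf$, then \eqref{eq:trunc} to each term, and then \eqref{eq:LP} to $f$, we
get
\[
 \norm{S_hf}^p
 =\norm{P_0(hf)}^p+\sum_{N=1}^\infty c_N\norm{P_N(h\cdot zf')}^p
 \le\norm{M_h}^p\norm f^p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) This follows from the lemma, because $T_h=M_h-S_h$.

(ii) Fix $\lambda\ne0$ and put $u=e^{h/\lambda}$. Both $u$ and $1/u$ are
multipliers, since the exponential series of $\pm M_h/\lambda$ converge in
operator norm and point evaluations are continuous. By the lemma and
\eqref{eq:algebra}, $M_u$ and $S_u$ are bounded and invertible on $X$, with
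inverses $M_{1/u}$ and $S_{1/u}$. Moreover,
\begin{equation}\label{eq:factor}
 (\lambda I-T_g)\,M_u=S_u\,(\lambda I-T_{g-h}).
\end{equation}
Indeed, when applied to $f$, both sides take the value $\lambda u(0)f(0)$ at
the origin, and their derivatives agree because $\lambda u'=h'u$:
\[
 \lambda(uf)'-g'uf=u\big(\lambda f'-(g-h)'f\big).
\]
Thus $\lambda I-T_g$ is invertible if and only if $\lambda I-T_{g-h}$ is.
The point $0$ belongs to both spectra, as the constant $1$ is in the range of
neither $T_g$ nor $T_{g-h}$.

(iii) If $\lambda\in\sigma(T_g)$, then (ii) gives
$|\lambda|\le\norm{T_{g-h}}$ for every $h\in\Mult(X)$. By hypothesis the
right-hand side can be made arbitrarily small, so $\lambda=0$.
\end{proof}

\section{A complementary result}

The proof in \cite{CS} goes through the fact that the \emph{Fej\'er matrix}
$\cF=(1-\frac k{n+1})_{0\le k\le n}$ is a Schur multiplier for lower
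triangular matrices. We did not use this fact, but the argument of Lemma
\ref{lem:S} recovers it with an absolute constant. The more general kernels
studied in \cite{CS} are not considered here. Below, $\odot$ denotes the
entrywise product and the norms are those of operators on $\ell^p$.

\begin{prop}
If $A=(a_{nk})_{0\le k\le n}$ is a lower triangular matrix which is bounded on
$\ell^p$, $1\le p<\infty$, then $\norm{\cF\odot A}\le2\norm A$.
\end{prop}

\begin{proof}
Let $x\in\ell^p$ and $y=(A-\cF\odot A)x$, so that
$(n+1)y_n=\sum_{k\le n}a_{nk}\,kx_k$. Testing $A$ on the sequence $(kx_k)$,
cut off to $k<N$, we find
\[
 \sum_{n<N}(n+1)^p|y_n|^p\le\norm A^p\sum_{k<N}(k+1)^p|x_k|^p .
\]
Multiplying by $c_N$ and summing over $N\ge1$ gives
$\norm y_{\ell^p}\le\norm A\,\norm x_{\ell^p}$. The triangle inequality
finishes the proof.
\end{proof}

\end{document}
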